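\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\SO}{\mathbb{SO}(3)}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\vb}{\mathbf{v}}
\newcommand{\wb}{\mathbf{w}}
\newcommand{\ub}{\mathbf{u}}
\newcommand{\xb}{\mathbf{x}}
\newcommand{\yb}{\mathbf{y}}
\newcommand{\zb}{\mathbf{z}}
\newcommand{\nb}{\mathbf{n}}
\newcommand{\eb}{\mathbf{e}_3}
\newcommand{\Xb}{\mathbf{X}}
\newcommand{\Zb}{\mathbf{Z}}
\newcommand{\xib}{\boldsymbol{\xi}}
\newcommand{\etab}{\boldsymbol{\eta}}
\newcommand{\psib}{\boldsymbol{\psi}}
\newcommand{\omb}{\boldsymbol{\omega}}
\newcommand{\pt}{\mathsf{P}_t}
\newcommand{\et}{\mathsf{E}_t}
\newcommand{\E}{\mathsf{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
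\newcommand{\tr}{\operatorname{tr}}

\title{\textbf{A short proof of the Dolera--Regazzini representation for Maxwellian molecules}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\footnotesize Dolera and Regazzini wrote the solution of the homogeneous Boltzmann equation for cutoff Maxwellian molecules as the mean of a random probability measure $\M$, whose Fourier transform is a conditional characteristic function of a weighted sum of independent random variables. We give a short, self-contained proof of this result for an arbitrary initial distribution. The measure $\M$ is defined directly in velocity space. Its Fourier transform comes from the symmetry of one integral over a circle, and its mean from a telescoping sum. As an application, we obtain a brief proof that the solution converges weakly if and only if the initial energy is finite.}
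\end{abstract}

\section{Introduction} \label{sect:intro}

In a spatially homogeneous dilute gas, the state at time $t$ is the probability distribution $\mu_t$ of the velocity of a molecule. When a molecule with velocity $\vb$ collides elastically with one of velocity $\wb$, it leaves with velocity
\[
\vb_\ast = \vb + [(\wb-\vb)\cdot\omb]\,\omb
\]
for some $\omb$ in the unit sphere $S^2$. For \emph{Maxwellian molecules}, the Boltzmann equation in weak form is
\begin{equation} \label{eq:boltzmann}
\frac{\ud}{\ud t}\int h\,\ud\mu_t = \int_{\R^3}\!\int_{\R^3}\!\int_{S^2} h(\vb_\ast)\, b\Big(\frac{\wb-\vb}{|\wb-\vb|}\cdot\omb\Big) u_{S^2}(\ud\omb)\,\mu_t(\ud\vb)\,\mu_t(\ud\wb) - \int h\,\ud\mu_t .
\end{equation}
Here $u_{S^2}$ is the uniform probability measure (pm) on $S^2$, and the innermost integral is read as $h(\vb)$ when $\wb=\vb$. The \emph{angular kernel} $b:(-1,1)\to[0,+\infty)$ is measurable and satisfies
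\begin{equation} \label{eq:cutoff}
b(x)=b(-x), \qquad \int_0^1 b(x)\,\ud x = 1 ,
\end{equation}
the second condition being \emph{Grad's cutoff}. See \cite{vil} for background.

By a \emph{solution} we mean a family $(\mu_t)_{t\ge0}$ of pms on $\R^3$ such that, for every bounded continuous $h$, the function $t\mapsto\int h\,\ud\mu_t$ is continuous on $[0,+\infty)$, is differentiable on $(0,+\infty)$, and satisfies (\ref{eq:boltzmann}) there. Existence is classical \cite{wil,puto}. Uniqueness will be a by-product of the proof. In \cite{dr11} a further symmetry of $b$ and regularity of $\mu_t$ in total variation are assumed; neither is needed here.

Wild \cite{wil} expanded the solution in a series, and McKean \cite{mck66,mck67} interpreted its terms by means of random binary trees. In Kac's one-dimensional model this exhibits $\mu_t$ as the law of a randomly weighted sum of independent variables. In three dimensions the law of $\omb$ depends on the colliding velocities, so there is no such immediate interpretation. Dolera and Regazzini \cite{dr11} found a substitute, which they later used to prove McKean's conjecture on the rate of relaxation \cite{dr14}. It consists of the next two theorems, which are Theorems 1.1 and 1.2 of \cite{dr11} and concern the same random measure.

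\begin{thm} \label{thm:main}
\emph{Let $b$ satisfy (\ref{eq:cutoff}) and let $(\mu_t)_{t\ge0}$ be a solution of (\ref{eq:boltzmann}), where $\mu_0$ is any pm on $\R^3$. On a suitable measurable space $(\Omega,\mathscr F)$ there are pms $\pt$, $t\ge0$, with expectations $\et$, and a random pm $\M$ on $\R^3$, such that:
\begin{enumerate}
\item[i)] $\mu_t(D)=\et[\M(D)]$ for all $t\ge0$ and all Borel sets $D\subset\R^3$;
\item[ii)] the map $\M$ is determined by $\mu_0$ and does not involve $b$.
\end{enumerate}}
\end{thm}

The space $\Omega$, constructed in Subsection \ref{sect:framework}, also carries a random positive integer $\nu$, random weights $\pi_{j,n}\in[-1,1]$ and random rotations $\mathrm O_{j,n}\in\SO$ for $1\le j\le n$, and independent vectors $\Xb_1,\Xb_2,\dots$ with law $\mu_0$. Let $\eb={}^t(0,0,1)$. Given $\ub\in S^2$, choose any $\mathrm B(\ub)\in\SO$ with $\mathrm B(\ub)\eb=\ub$, and put
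\[
\psib_{j,n}(\ub):=\mathrm B(\ub)\mathrm O_{j,n}\eb, \qquad
S(\ub):=\sum_{j=1}^{\nu}\pi_{j,\nu}\,\psib_{j,\nu}(\ub)\cdot\Xb_j .
\]
The Fourier transform of a pm $\lambda$ on a Euclidean space is $\hat\lambda(\xib):=\int e^{i\xib\cdot\xb}\lambda(\ud\xb)$.

\begin{thm} \label{thm:Mhat}
\emph{In the setting of Theorem \ref{thm:main}, there are $\sigma$-algebras $\mathscr G$ and $\mathscr H$ with the following properties, for all $t\ge0$ and $\ub\in S^2$.
\begin{enumerate}
\item[i)] $\mathscr G\subsetneqq\mathscr H\subsetneqq\mathscr F$.
\item[ii)] $\M$, $\nu$ and all the $\pi_{j,n}$ are $\mathscr G$-measurable.
\item[iii)] Each array $(\mathrm O_{1,n},\dots,\mathrm O_{n,n})$ is $\mathscr H$-measurable, and it fails to be $\mathscr G$-measurable when $n\ge2$.
\item[iv)] $(\Xb_j)_{j\ge1}$ and $\mathscr H$ are independent.
\item[v)] Some version of $\rho\mapsto\et[e^{i\rho S(\ub)}\mid\mathscr H]$ is the characteristic function of a sum of finitely many independent random numbers.
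\item[vi)] For every real $\rho$,
\begin{equation} \label{eq:Mhat}
\hat\M(\rho\ub)=\et\big[e^{i\rho S(\ub)}\mid\mathscr G\big]=\et\big[\et[e^{i\rho S(\ub)}\mid\mathscr H]\mid\mathscr G\big].
\end{equation}
\end{enumerate}
Moreover, no member of (\ref{eq:Mhat}) depends on the choice of $\mathrm B(\ub)$.}
\end{thm}

The proof in \cite{dr11} builds $\M$ from the Fourier side. It must then show that the candidate transform is positive definite, which is done through Bochner's theorem and a contradiction argument with auxiliary kernels. Measurability is obtained from L\'evy's inversion formula, and the choice of frames is removed by an induction over trees. The proof also needs an extension of the collision operator from densities to measures, the Wild--McKean sum with a uniqueness theorem, and a combinatorial identification of the tree weights.

Two later derivations are the closest to ours. Bassetti, Ladelli and Matthes \cite{blm15} start from the Wild sum and split a random tree at its root. Mentemeier and Verovkin \cite{mv} use a branching random walk in continuous time. Both cover more general collision rules, but their representations are fully averaged formulas for $\hat\mu_t$. They do not show that the partial average in (\ref{eq:Mhat}) is the transform of a pm on $\R^3$.

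We reverse the order of the construction. The measure $\M$ is defined as the law of the velocity left after a sequence of collisions with prescribed angles. It is then automatically a pm, measurable and free of frames. Lemma \ref{lm:duality} shows that merging two velocities is dual to splitting one Fourier variable in two, and both theorems follow from this fact. Neither the Wild sum nor any combinatorics of trees is used. From outside we need only basic measure theory and the uniqueness and continuity theorems for characteristic functions.

The ingredients have well-known sources. Lemma \ref{lm:duality} is Bobylev's identity \cite{bob} at a fixed angle. Producing a velocity by successive collisions goes back to McKean and Tanaka \cite{mck67,ta}; see also \cite{fou}. The weights and rotations are those of \cite{dr11}, generated one splitting at a time as in \cite{blm15}. The computation in Subsection \ref{sect:proof1} is in the spirit of McKean's exponential formula \cite{mck67}, and has the form of the usual duality argument for Markov processes \cite[Section 4.4]{ek}. The contribution of this note is the resulting short proof.

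Section \ref{sect:proof} proves the two theorems. Section \ref{sect:CLT}, which is not needed for them, deduces the central limit theorem of \cite{dr11}.

\section{Proof of the main results} \label{sect:proof}

Subsection \ref{sect:C} studies a single collision, and Subsection \ref{sect:framework} defines the random objects and computes $\hat\M$. The last two subsections prove the theorems.

\subsection{The $\C$ operator and its Fourier transform} \label{sect:C}

For $\varphi\in[0,\pi]$ and $\zb\in\R^3$, let $K_\varphi(\zb,\cdot)$ be the uniform pm on the circle with centre $\cos^2\!\varphi\;\zb$ and radius $|\cos\varphi\sin\varphi|\,|\zb|$ whose plane is orthogonal to $\zb$. If the radius vanishes, it is the unit mass at the centre. Put
\[
\nb(\varphi,\theta):={}^t(\cos\theta\sin\varphi,\ \sin\theta\sin\varphi,\ \cos\varphi).
\]
Whenever $\zb=r\mathrm O\eb$ with $r\in\R$ and $\mathrm O\in\SO$, and $\theta$ is uniform on $(0,2\pi)$, the vector
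\begin{equation} \label{eq:circle}
r\cos\varphi\;\mathrm O\nb(\varphi,\theta)=\cos^2\!\varphi\;\zb+r\cos\varphi\sin\varphi\;\mathrm O\,{}^t(\cos\theta,\sin\theta,0)
\end{equation}
has law $K_\varphi(\zb,\cdot)$. For $\zb\ne\mathbf 0$, the component of $\xib$ orthogonal to $\zb$ has length $|\xib\times\zb|/|\zb|$. Hence
\begin{equation} \label{eq:symmetry}
\int e^{i\xib\cdot\yb}K_\varphi(\zb,\ud\yb)=\frac1{2\pi}\int_0^{2\pi}\exp\big\{i\cos^2\!\varphi\;\xib\cdot\zb+i\cos\varphi\sin\varphi\,|\xib\times\zb|\cos\theta\big\}\,\ud\theta ,
\end{equation}
and this is trivially true for $\zb=\mathbf 0$. The right-hand side is continuous in $(\varphi,\zb)$, so $K$ is weakly continuous and is therefore a probability kernel. The key point is that \emph{the right-hand side is symmetric in $\xib$ and $\zb$}.

Let $1\le k\le n$ and let $\lambda$ be a pm on $(\R^3)^{n+1}$. Draw $(\xb_1,\dots,\xb_{n+1})$ from $\lambda$, write $(\wb,\vb):=(\xb_k,\xb_{k+1})$, draw $\yb$ from $K_\varphi(\wb-\vb,\cdot)$, and replace the two entries $\wb,\vb$ by the single entry $\vb+\yb$. The law of the resulting point of $(\R^3)^n$ is denoted by $\C_{k,\varphi}\lambda$.

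\begin{lm} \label{lm:duality}
\emph{For all $\xib_1,\dots,\xib_n\in\R^3$,}
\[
\widehat{\C_{k,\varphi}\lambda}\,(\xib_1,\dots,\xib_n)=\int\hat\lambda(\xib_1,\dots,\xib_{k-1},\ \yb,\ \xib_k-\yb,\ \xib_{k+1},\dots,\xib_n)\,K_\varphi(\xib_k,\ud\yb).
\]
\end{lm}

\begin{proof}
By the symmetry of (\ref{eq:symmetry}),
\[
\int e^{i\xib_k\cdot(\vb+\yb)}K_\varphi(\wb-\vb,\ud\yb)
=e^{i\xib_k\cdot\vb}\!\int e^{i(\wb-\vb)\cdot\yb}K_\varphi(\xib_k,\ud\yb)
=\int e^{i\yb\cdot\wb+i(\xib_k-\yb)\cdot\vb}K_\varphi(\xib_k,\ud\yb).
\]
Multiply by the exponentials belonging to the other entries and integrate with respect to $\lambda$.
\end{proof}

By (\ref{eq:cutoff}), $\beta(\ud\varphi):=\frac12b(\cos\varphi)\sin\varphi\,\ud\varphi$ is a pm on $[0,\pi]$. In (\ref{eq:boltzmann}), write $\wb-\vb=r\mathrm O\eb$ with $r>0$, and use the polar coordinates $\omb=\mathrm O\nb(\varphi,\theta)$. The measure $b\,u_{S^2}$ becomes $\beta(\ud\varphi)\,\ud\theta/2\pi$, and $\vb_\ast-\vb$ becomes the vector (\ref{eq:circle}). The triple integral is thus the $\beta$-average of $\int h\,\ud(\C_{1,\varphi}\mu_t^{\otimes2})$. Taking $h(\vb)=e^{i\xib\cdot\vb}$ and applying Lemma \ref{lm:duality} gives Bobylev's equation
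\begin{equation} \label{eq:bobylev}
\partial_t\hat\mu_t(\xib)=\iint\hat\mu_t(\yb)\,\hat\mu_t(\xib-\yb)\,K_\varphi(\xib,\ud\yb)\,\beta(\ud\varphi)-\hat\mu_t(\xib).
\end{equation}

\subsection{The probabilistic framework} \label{sect:framework}

Let
\[
\Omega:=\{1,2,\dots\}\times\prod_{n\ge1}\big(\{1,\dots,n\}\times[0,\pi]\times(0,2\pi)\times\R^3\big),
\]
with the product $\sigma$-algebra $\mathscr F$ and coordinates $\nu$ and $(\kappa_n,\phi_n,\vartheta_n,\Xb_n)_{n\ge1}$. Under $\pt$ all the coordinates are independent, $\kappa_n$ and $\vartheta_n$ are uniform, $\phi_n$ has law $\beta$, $\Xb_n$ has law $\mu_0$, and
\[
\pt[\nu=n]=p_n(t):=e^{-t}(1-e^{-t})^{n-1}\qquad(0^0:=1).
\]
For quantities that do not involve $\nu$, we write $\E$ in place of $\et$. Set
\[
\mathscr G:=\sigma\big(\nu,(\kappa_n,\phi_n)_{n\ge1}\big),\qquad
\mathscr H:=\sigma\big(\nu,(\kappa_n,\phi_n,\vartheta_n)_{n\ge1}\big).
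\]

\emph{The random measure.} Define
\begin{equation} \label{eq:M}
\M_1:=\mu_0,\qquad \M_n:=\C_{\kappa_1,\phi_1}\cdots\C_{\kappa_{n-1},\phi_{n-1}}\,\mu_0^{\otimes n},\qquad \M:=\M_\nu .
\end{equation}
Compositions of probability kernels are probability kernels. So $\M$ is a $\mathscr G$-measurable random pm on $\R^3$. Its definition involves neither $b$ nor any matrix $\mathrm B(\ub)$.

\emph{The weights and rotations.} The unit vectors $\nb=\nb(\varphi,\theta)$ and $\nb'=\nb(\varphi-\pi/2,\theta)$ are orthogonal, and $\cos\varphi\,\nb+\sin\varphi\,\nb'=\eb$. Define two elements of $\SO$ by their columns:
\[
\mathrm M^l(\varphi,\theta):=(\nb',\ \nb\times\nb',\ \nb),\qquad
\mathrm M^r(\varphi,\theta):=(\nb\times\nb',\ \nb,\ \nb').
\]
Start from $(\pi_{1,1},\mathrm O_{1,1}):=(1,\mathrm{Id})$. To pass from the list $(\pi_{j,n},\mathrm O_{j,n})_{j\le n}$ to the next one, replace its $\kappa_n$-th entry $(p,\mathrm O)$ by the two consecutive entries
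\begin{equation} \label{eq:recursion}
\big(p\cos\phi_n,\ \mathrm O\,\mathrm M^l(\phi_n,\vartheta_n)\big),\qquad
\big(p\sin\phi_n,\ \mathrm O\,\mathrm M^r(\phi_n,\vartheta_n)\big).
\end{equation}
These are the objects of \cite{dr11} up to the numbering of the angles; see Remark \ref{rmk:same}.

Now fix $\rho\in\R$, $\ub\in S^2$ and $\mathrm B(\ub)$, and put
\[
\xib:=\rho\ub,\qquad \xib_{j,n}:=\rho\,\pi_{j,n}\psib_{j,n}(\ub),\qquad \Xi_n:=(\xib_{1,n},\dots,\xib_{n,n}).
\]
Then $\Xi_1=\xib$, and $\Xi_n$ is measurable with respect to $\mathscr A_n:=\sigma\big((\kappa_m,\phi_m,\vartheta_m)_{m<n}\big)$. Apply (\ref{eq:circle}) with the number $\rho p$ and the rotation $\mathrm B(\ub)\mathrm O$. Together with $\cos\varphi\,\nb+\sin\varphi\,\nb'=\eb$, it turns (\ref{eq:recursion}) into the following \emph{splitting rule}.
\begin{quote}
$\Xi_{n+1}$ is obtained from $\Xi_n$ by replacing the entry $\etab=\xib_{\kappa_n,n}$ with two entries $\yb$, $\etab-\yb$. If $\vartheta_n$ is uniform and all the other coordinates are held fixed, then $\yb$ has law $K_{\phi_n}(\etab,\cdot)$.
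\end{quote}

\begin{prop} \label{prop:fourier}
\emph{For every $n$ and all values of the $\kappa_m$ and $\phi_m$,}
\begin{equation} \label{eq:fourier}
\hat\M_n(\xib)=\int_{(0,2\pi)^{n-1}}\prod_{j=1}^n\hat\mu_0(\xib_{j,n})\;\frac{\ud\vartheta_1}{2\pi}\cdots\frac{\ud\vartheta_{n-1}}{2\pi}.
\end{equation}
\end{prop}

\begin{proof}
By the splitting rule and Lemma \ref{lm:duality}, every pm $\lambda$ on $(\R^3)^{m+1}$ satisfies
\[
\int_0^{2\pi}\hat\lambda(\Xi_{m+1})\,\frac{\ud\vartheta_m}{2\pi}=\widehat{\C_{\kappa_m,\phi_m}\lambda}\,(\Xi_m).
\]
The integrand in (\ref{eq:fourier}) is the transform of $\mu_0^{\otimes n}$ at $\Xi_n$. Integrating out $\vartheta_{n-1},\dots,\vartheta_1$, in this order, leaves the transform of $\M_n$ at $\Xi_1=\xib$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}} \label{sect:proof1}

Point ii) holds by (\ref{eq:M}). For i), put
\[
F_n(s):=\prod_{j=1}^n\hat\mu_s(\xib_{j,n}),\qquad a_n(s):=\E[F_n(s)]\qquad(s\ge0).
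\]
Each $a_n$ is continuous and $|a_n|\le1$. Also $a_1(s)=\hat\mu_s(\xib)$, and $a_n(0)=\E[\hat\M_n(\xib)]$ by Proposition \ref{prop:fourier}. For $s>0$, the product rule and (\ref{eq:bobylev}) give
\[
F_n'(s)=\sum_{k=1}^n\Big(\prod_{j\ne k}\hat\mu_s(\xib_{j,n})\Big)\iint\hat\mu_s(\yb)\,\hat\mu_s(\xib_{k,n}-\yb)\,K_\varphi(\xib_{k,n},\ud\yb)\,\beta(\ud\varphi)-nF_n(s).
\]
By the splitting rule, the sum over $k$ equals $n\,\E[F_{n+1}(s)\mid\mathscr A_n]$. Since $|F_n'|\le2n$, we may differentiate under the expectation. This yields the first of the relations
\[
a_n'=n(a_{n+1}-a_n),\qquad p_n'=(n-1)p_{n-1}-np_n\qquad(p_0:=0),
\]
and the second follows from the formula for $p_n$. Consequently, for $0<s<t$, the derivative below telescopes:
\[
\frac{\ud}{\ud s}\sum_{n=1}^Np_n(t-s)\,a_n(s)=N\,p_N(t-s)\,a_{N+1}(s).
\]
Its modulus is at most $N(1-e^{-t})^{N-1}$, which tends to $0$ as $N\to\infty$. Integrate over $(0,t)$, use $p_1(0)=1$ and $p_n(0)=0$ for $n\ge2$, and let $N\to\infty$. The result, which is obvious for $t=0$, is
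\begin{equation} \label{eq:series}
\hat\mu_t(\xib)=\sum_{n\ge1}p_n(t)\,a_n(0)=\et[\hat\M(\xib)] .
\end{equation}
As $\xib$ is arbitrary, the pms $\mu_t$ and $\et[\M(\cdot)]$ have the same Fourier transform, and so they coincide. \qed

\subsection{Proof of Theorem \ref{thm:Mhat}} \label{sect:proof2}

Point i) holds because $\vartheta_1$ is not $\mathscr G$-measurable and $\Xb_1$ is not $\mathscr H$-measurable. Points ii) and iv), and the first half of iii), hold by construction. For $n\ge2$, the matrix $\mathrm O_{1,n}$ is $\mathrm M^l(\phi_1,\vartheta_1)$ times a rotation that does not involve $\vartheta_1$. The second column of $\mathrm M^l(\phi_1,\vartheta_1)$ is ${}^t(\sin\vartheta_1,-\cos\vartheta_1,0)$. Hence $\mathrm O_{1,n}$ is a one-to-one function of $\vartheta_1$ when the other coordinates are fixed, and it cannot be $\mathscr G$-measurable.

Given $\mathscr H$, the coefficients in $S(\ub)$ are fixed and the $\Xb_j$ are independent with law $\mu_0$. Thus a version of $\et[e^{i\rho S(\ub)}\mid\mathscr H]$ is
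\[
\prod_{j=1}^{\nu}\hat\mu_0\big(\rho\,\pi_{j,\nu}\psib_{j,\nu}(\ub)\big).
\]
As a function of $\rho$, this is a product of $\nu$ characteristic functions, which proves v). Conditioning it on $\mathscr G$ amounts to integrating out the $\vartheta_m$, and gives $\hat\M(\rho\ub)$ by Proposition \ref{prop:fourier}. With the tower property, this proves vi). The last assertion follows because $\M$ was defined without $\mathrm B(\ub)$. \qed

\begin{rmk} \label{rmk:same}
To compare with \cite{dr11}, let $\tau_n$ be the binary tree grown from a single point by giving two children to the $\kappa_m$-th leaf from the left, for $m=1,\dots,n-1$. Then $(\tau_n)$ is the Markov chain of trees used there, and it determines $(\kappa_n)$. In both constructions each internal node of $\tau_n$ carries one pair of angles. In both, $(\pi_{j,n},\mathrm O_{j,n})$ is the ordered product, along the path from the root to the $j$-th leaf, of $(\cos,\mathrm M^l)$ for a left step and $(\sin,\mathrm M^r)$ for a right step.

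The only difference is that we number the nodes in order of splitting, while \cite{dr11} numbers them recursively: left subtree, right subtree, root. On $\{\nu=n\}$, changing the numbering permutes the first $n-1$ pairs $(\phi_m,\vartheta_m)$ in a way that depends only on the $\kappa_m$. This bijection of $\Omega$ preserves $\mathscr G$, $\mathscr H$ and every $\pt$, and it carries one version of $S(\ub)$ into the other. The transform of the measure in \cite{dr11} is the same average (\ref{eq:fourier}), so the two versions of $\M$ correspond as well. The theorems have therefore been proved for the original representation.
\end{rmk}

\section{Application to the central limit theorem} \label{sect:CLT}

The following is Theorem 3.1 of \cite{dr11}. The sufficiency part is due to Tanaka \cite{ta}, and the necessity part to Carlen, Gabetta and Regazzini \cite{cgr}.

\begin{thm} \label{thm:CLT}
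\emph{Under (\ref{eq:cutoff}), $\mu_t$ has a weak limit as $t\to\infty$ if and only if $\int|\vb|^2\mu_0(\ud\vb)<+\infty$. In that case the limit is the Gaussian law with mean $\vb_0:=\int\vb\,\mu_0(\ud\vb)$ and covariance $\sigma^2\mathrm{Id}$, where $3\sigma^2:=\int|\vb-\vb_0|^2\mu_0(\ud\vb)$.}
\end{thm}

Fix $\xib\ne\mathbf 0$ and keep the notation of Section \ref{sect:proof}. The $p_n(t)$ sum to $1$ and each tends to $0$ as $t\to\infty$. By (\ref{eq:series}), if $a_n(0)=\E[\prod_j\hat\mu_0(\xib_{j,n})]$ converges as $n\to\infty$, then $\hat\mu_t(\xib)$ has the same limit as $t\to\infty$. The splitting rule and (\ref{eq:recursion}) give
\[
\sum_{j=1}^n\xib_{j,n}=\xib,\qquad \sum_{j=1}^n|\xib_{j,n}|^2=|\xib|^2 .
\]
Both implications rest on one lemma. Averaging properties of this kind also underlie the limit theorems in \cite{dr14,blm15}.

\begin{lm} \label{lm:equipartition}
\emph{For every symmetric $3\times3$ matrix $A$, the following limits hold in probability as $n\to\infty$:}
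\[
\max_{j\le n}|\xib_{j,n}|\to0,\qquad \sum_{j=1}^n\xib_{j,n}\cdot A\xib_{j,n}\to\tfrac13|\xib|^2\tr A .
\]
\end{lm}

\begin{proof}
After subtracting a multiple of $\mathrm{Id}$ and rescaling, we may assume that $\tr A=0$ and that $A$ has operator norm at most $1$. Put
\[
T_n:=\sum_j\xib_{j,n}\cdot A\xib_{j,n},\qquad W_n:=\sum_j|\xib_{j,n}|^4,\qquad q(\varphi):=\cos^2\!\varphi\,\sin^2\!\varphi .
\]
The number $c:=\int q\,\ud\beta$ lies in $(0,1/4]$, since $\beta$ has a density.

Suppose that step $n$ splits $\etab$ at the angle $\varphi$. The new entries are $\yb=\cos^2\!\varphi\,\etab+\mathbf d$ and $\etab-\yb=\sin^2\!\varphi\,\etab-\mathbf d$, of lengths $|\cos\varphi|\,|\etab|$ and $\sin\varphi\,|\etab|$. As a function of $\vartheta_n$, the vector $\mathbf d$ is centred and has covariance $\frac12q(\varphi)(|\etab|^2\mathrm{Id}-\etab\,{}^t\etab)$. So $W_{n+1}-W_n=-2q(\varphi)|\etab|^4$. Moreover,
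\[
T_{n+1}-T_n=-2\,\yb\cdot A(\etab-\yb)
\]
has $\vartheta_n$-average $-3q(\varphi)\,\etab\cdot A\etab$, and its square is at most $4q(\varphi)|\etab|^4$. Averaging also over $\phi_n$ and $\kappa_n$, we obtain
\begin{align*}
\E[T_{n+1}^2+3W_{n+1}\mid\mathscr A_n]&\le\Big(1-\frac{6c}n\Big)T_n^2+\frac{4c}nW_n+3\Big(1-\frac{2c}n\Big)W_n\\
&\le\Big(1-\frac{2c}{3n}\Big)(T_n^2+3W_n).
\end{align*}
Since $\sum1/n$ diverges, $\E[T_n^2+3W_n]\to0$, which gives both assertions.
\end{proof}

\subsection{Sufficiency of finite energy}

Let $\Sigma$ be the covariance matrix of $\mu_0$ and let $g(\etab):=\exp\{i\vb_0\cdot\etab-\frac12\etab\cdot\Sigma\etab\}$. The functions $\hat\mu_0$ and $g$ agree to second order at the origin. Hence $|\hat\mu_0(\etab)-g(\etab)|\le|\etab|^2\varepsilon(|\etab|)$ for a nondecreasing function $\varepsilon$ with $\varepsilon(0+)=0$. Both functions are bounded by $1$, so
\[
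\Big|\prod_j\hat\mu_0(\xib_{j,n})-\exp\Big\{i\vb_0\cdot\xib-\frac12\sum_j\xib_{j,n}\cdot\Sigma\xib_{j,n}\Big\}\Big|\le|\xib|^2\,\varepsilon\big(\max_j|\xib_{j,n}|\big).
\]
By Lemma \ref{lm:equipartition} and bounded convergence, $a_n(0)\to\exp\{i\vb_0\cdot\xib-\frac12\sigma^2|\xib|^2\}$. L\'evy's continuity theorem completes this part.

\subsection{Necessity of finite energy}

Suppose that $\mu_0$ has infinite second moment. Then so does $\Zb:=\Xb_1-\Xb_2$, as one sees by conditioning on $\Xb_2$. For $L>0$, let $A_L:=\E[\Zb\,{}^t\Zb\,;\,|\Zb|\le L]$. Since $1-\cos x\ge x^2/3$ for $|x|\le1$,
\[
|\hat\mu_0(\etab)|^2=\E[\cos(\etab\cdot\Zb)]\le1-\tfrac13\etab\cdot A_L\etab\le\exp\{-\tfrac13\etab\cdot A_L\etab\}\qquad(|\etab|\le1/L).
\]
Lemma \ref{lm:equipartition} now gives
\[
\limsup_{n\to\infty}|a_n(0)|\le\exp\{-\tfrac1{18}|\xib|^2\tr A_L\}.
\]
As $L\to\infty$ we have $\tr A_L\to+\infty$, so $a_n(0)\to0$. Thus $\hat\mu_t(\xib)\to0$ for every $\xib\ne\mathbf 0$. A characteristic function is continuous and equal to $1$ at the origin, so $\mu_t$ has no weak limit. This proves Theorem \ref{thm:CLT}. \qed

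\end{document}
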